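\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Alexandrov-Fenchel inequalities in the half-space]{A short proof of the Alexandrov-Fenchel inequalities for convex capillary hypersurfaces in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the complete family of Alexandrov-Fenchel inequalities, with the equality case, for convex capillary hypersurfaces in the half-space. They were obtained by Hu-Wei-Yang-Zhou for contact angles $\theta\le\pi/2$ using a curvature flow, and by Mei-Wang-Weng-Xia for all angles using mixed volumes and spectral theory. Our proof takes place on the given hypersurface, and its tools are Stokes' theorem, a linear Neumann problem and the Gauss-Lucas theorem. It covers every $\theta\in(0,\pi)$ and allows the principal curvatures to vanish.
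\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quermassintegrals of a convex body in $\R^{n+1}$ form a log-concave sequence whose last term is the volume of the unit ball. This consequence of the Alexandrov-Fenchel inequality yields a sharp comparison between any two of them, the isoperimetric inequality being the first case \cite{Sch}. These comparisons have also been proved by curvature flows \cite{McC,GL}.

We are concerned with their capillary version. Let $e=-e_{n+1}$, and identify $\R^n$ with the boundary of the half-space $\R^{n+1}_+=\{x_{n+1}>0\}$. Let $\Sigma$ be a smooth, compact, connected, embedded hypersurface with interior in $\R^{n+1}_+$ and nonempty boundary in $\R^n$. Together with a region $\widehat{\partial\Sigma}\subset\R^n$ it bounds a compact domain $\widehat\Sigma$, with outward unit normal $\nu$ along $\Sigma$. We call $\Sigma$ \emph{capillary} with contact angle $\theta\in(0,\pi)$ if $\ip{\nu}{e}=-\cos\theta$ on $\partial\Sigma$, and \emph{convex} if $\widehat\Sigma$ is convex.\footnote{Equivalently, the principal curvatures are nonnegative. In that case $\widehat\Sigma$ has a local supporting hyperplane at every boundary point, so it is convex by Tietze's theorem \cite[Part IV]{Val}.} The model examples are the \emph{spherical caps}, that is, the horizontal translates of
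\[
C_{r,\theta}=\{x\in\overline{\R}^{n+1}_+ : |x-r\cos\theta\, e|=r\},\qquad r>0.
\]
We write $\mathbb B^{n+1}_\theta=\widehat{C_{1,\theta}}$. The quermassintegrals $\V_k=\V_{k,\theta}(\widehat\Sigma)$ of Wang, Weng and Xia \cite{WWX} are
\begin{equation}\label{def}
\begin{gathered}
\V_0=|\widehat\Sigma|,\qquad \V_1=\frac1{n+1}\big(|\Sigma|-\cos\theta\,|\widehat{\partial\Sigma}|\big),\\
\V_{k+1}=\frac1{n+1}\Big(\int_\Sigma H_k\,dA-\frac{\cos\theta\sin^k\theta}{n}\int_{\partial\Sigma}H^{\partial\Sigma}_{k-1}\,ds\Big),\qquad 1\le k\le n.
\end{gathered}
\end{equation}
Here $H_k$ and $H_k^{\partial\Sigma}$ are the normalized $k$th mean curvatures of $\Sigma\subset\R^{n+1}$ and of $\partial\Sigma\subset\R^n$.

Wang, Weng and Xia conjectured the inequalities \eqref{AF} below, and proved them for $k=n$ and $\theta\le\pi/2$. Hu, Wei, Yang and Zhou \cite{HWYZ} settled all pairs $\ell<k$ for $\theta\le\pi/2$. Their argument needs the convergence of a fully nonlinear flow, a tensor maximum principle up to the boundary, a second flow to reach strict convexity, and the relative isoperimetric inequality. Mei, Wang, Weng and Xia \cite{MWWX} then treated all $\theta\in(0,\pi)$. They recognized the $\V_k$ as mixed volumes, so that \eqref{AF} follows from the general Alexandrov-Fenchel inequality. To obtain the equality case, they parametrized a strictly convex $\Sigma$ by its Gauss map and adapted the spectral proof of Shenfeld and van Handel \cite{SvH} to a Robin boundary condition.

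Our aim is a direct proof that uses none of these results. We first establish log-concavity.

\begin{thm}\label{thm:lc}
Let $n\ge2$, and let $\Sigma\subset\overline{\R}^{n+1}_+$ be a convex capillary hypersurface with contact angle $\theta\in(0,\pi)$. Then
\begin{equation}\label{LC}
\V_k^2\ge\V_{k-1}\V_{k+1},\qquad 1\le k\le n.
\end{equation}
If equality holds for $k=n$, then $\Sigma$ is a spherical cap.
\end{thm}

The main theorem of \cite{HWYZ}, in the full range of angles, follows at once.

\begin{thm}\label{thm:af}
Under the assumptions of Theorem \ref{thm:lc},
\begin{equation}\label{AF}
\frac{\V_{k,\theta}(\widehat\Sigma)}{|\mathbb B^{n+1}_\theta|}\ge\left(\frac{\V_{\ell,\theta}(\widehat\Sigma)}{|\mathbb B^{n+1}_\theta|}\right)^{\frac{n+1-k}{n+1-\ell}},\qquad 0\le\ell<k\le n.
\end{equation}
For each such pair $(\ell,k)$, equality holds exactly when $\Sigma$ is a spherical cap.
\end{thm}

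The idea is as follows. Inequality \eqref{LC} says that a certain quadratic form $Q$, defined by an integral on maps $\Sigma\to\R^{n+1}$, is nonpositive at some combination of the position vector and $\nu+\cos\theta\,e$. By convexity, adding a tangent vector field to this combination can only increase $Q$. A linear Neumann problem supplies a tangent field for which the integrand of $Q$ becomes nonpositive at every point.

\begin{rem}
Solving a linear equation in order to apply a pointwise algebraic inequality is the classical proof of the Hodge index theorem; see Gromov \cite{Gro} and X.~Wang \cite{XW} for its use with mixed volumes. The closest antecedents in hypersurface geometry are Reilly's proof of Minkowski's inequality by a Neumann problem \cite{Rei}, and the almost-Schur argument of De Lellis and Topping \cite{DT}, which gives the case $k=2$ of \eqref{LC} for closed convex hypersurfaces \cite{Per} (see also \cite{Kwo,LX}). The step that appears to be new is the auxiliary metric in Lemma \ref{lem:split}. It lets the argument run on $\Sigma$ itself, for every $k$ and $\theta$, without inverting the Gauss map.
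\end{rem}

\begin{rem}
The flow convergence theorem and the tensor maximum principle of \cite{HWYZ} are of independent interest. We neither use nor reprove them.
\end{rem}

Section \ref{sec:2} fixes notation and proves the algebraic inequality. In \S\ref{sec:3} we write the $\V_k$ as values of a symmetric multilinear form. The key estimate is in \S\ref{sec:4}, and both theorems are deduced in \S\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Capillary hypersurfaces in the half-space}
From now on $\Sigma$ is as in Theorem \ref{thm:lc}. Let $x$ be its position vector, $\nabla$ its Levi-Civita connection, and $\W=d\nu$ its Weingarten map, with eigenvalues $\kappa_i\ge0$. A frame $E_1,\dots,E_n$ of $T\Sigma$ is positive if $\det(\nu,E_1,\dots,E_n)>0$. Let $\mu$ and $\bar\nu$ be the outward unit normals of $\partial\Sigma$ in $\Sigma$ and in $\R^n$. Then
\begin{equation}\label{frame}
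\bar\nu=\sin\theta\,\nu+\cos\theta\,\mu,\qquad e=-\cos\theta\,\nu+\sin\theta\,\mu\qquad\text{on }\partial\Sigma.
\end{equation}
The capillary Gauss map $\xi=\nu+\cos\theta\,e$ (see \cite{MWWX}) therefore satisfies
\[
d\xi=\W\quad\text{on }\Sigma,\qquad \xi=\sin\theta\,\bar\nu\in\R^n\quad\text{on }\partial\Sigma.
\]
In particular $\W$ maps $T\partial\Sigma$ into $T\Sigma\cap\R^n=T\partial\Sigma$, so $\mu$ is a principal direction.

We place the origin in the interior of the face $\widehat{\partial\Sigma}$. The only supporting hyperplane of $\widehat\Sigma$ through the origin is then $\R^n$, which is nowhere tangent to $\Sigma$. Hence
\begin{equation}\label{pos}
\ip{x}{\nu}>0,\qquad\text{and also}\qquad \ip{\xi}{\nu}\ge1-|\cos\theta|>0.
\end{equation}

\subsection{Spherical caps}\label{sec:caps}
On $C_{r,\theta}$ we have $x=r\xi$. Conversely, if $\W=r^{-1}I$ on $\Sigma$ for a constant $r>0$, then $x-r\xi$ is a constant vector in $\R^n$, and $\Sigma$ is a spherical cap.

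\subsection{Elementary symmetric polynomials}
For endomorphisms $A_1,\dots,A_n$ of an $n$-dimensional vector space, the mixed discriminant $\D(A_1,\dots,A_n)$ is the symmetric multilinear form with $\D(A,\dots,A)=\det A$. It does not depend on an inner product. Write $A[k]$ for $k$ copies of $A$, and put $H_k(A)=\D(A[k],I[n-k])$. Thus
\[
\det(sI+A)=\sum_{k=0}^n\binom nk H_k(A)s^{n-k},\qquad H_k=H_k(\W).
\]
The next lemma is a special case of G{\aa}rding's inequality \cite{Gar}.

\begin{lem}\label{lem:alg}
Let $A,B$ be real symmetric $n\times n$ matrices with $B>0$, and let $2\le k\le n$. If $\D(A,B[k-1],I[n-k])=0$, then $\D(A,A,B[k-2],I[n-k])\le0$.
\end{lem}

\begin{proof}
Let $q(t)=H_k(A+tB)$. If $\operatorname{Im}t>0$, the eigenvalues of $A+tB$ have positive imaginary part, so the zeros of $s\mapsto\det(sI+A+tB)$ lie in the open lower half-plane. By the Gauss-Lucas theorem, so do those of its $(n-k)$th derivative, whose value at $s=0$ is $\frac{n!}{k!}q(t)$. Hence $q(t)\neq0$, and the roots $t_1,\dots,t_k$ of the real polynomial $q$ are all real. The hypothesis says that $\sum t_i=0$. Therefore
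\[
\binom k2\D(A,A,B[k-2],I[n-k])=H_k(B)\sum_{i<j}t_it_j=-\frac12H_k(B)\sum_i t_i^2\le0.\qedhere
\]
\end{proof}

\section{Integral formulas}\label{sec:3}

Call a smooth map $Y:\Sigma\to\R^{n+1}$ \emph{admissible} if $Y(\partial\Sigma)\subset\R^n$. Both $x$ and $\xi$ are admissible, and so is every tangent field which is tangent to $\partial\Sigma$ along $\partial\Sigma$. For admissible maps we set
\[
V(Y_0,\dots,Y_n)=\frac1{n!}\int_\Sigma\det(Y_0,dY_1,\dots,dY_n).
\]
As in Chern \cite{Che}, the determinant is expanded with wedge products. Its value on a positive orthonormal frame is
\begin{equation}\label{expand}
\sum_{\tau\in S_n}\sgn(\tau)\det\big(Y_0,dY_1(E_{\tau(1)}),\dots,dY_n(E_{\tau(n)})\big).
\end{equation}
If $dY_i=S_i+\alpha_iY_0$ for $1\le i\le n$, with endomorphisms $S_i$ of $T\Sigma$ and $1$-forms $\alpha_i$, then the $\alpha_i$ drop out and
\begin{equation}\label{mixed}
\det(Y_0,dY_1,\dots,dY_n)=n!\,\ip{Y_0}{\nu}\,\D(S_1,\dots,S_n)\,dA.
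\end{equation}

\begin{lem}\label{lem:sym}
The multilinear form $V$ is symmetric on admissible maps.
\end{lem}

\begin{proof}
Symmetry in $Y_1,\dots,Y_n$ is clear from \eqref{expand}. The form $\det(Y_0,Y_1,dY_2,\dots,dY_n)$ restricts to zero on $\partial\Sigma$, where all its $n+1$ columns take values in $\R^n$. Its differential is
\[
\det(Y_0,dY_1,dY_2,\dots,dY_n)-\det(Y_1,dY_0,dY_2,\dots,dY_n).
\]
By Stokes' theorem we may exchange $Y_0$ and $Y_1$.
\end{proof}

The following identities are known \cite{WWX,MWWX}. We derive them from Stokes' theorem.

\begin{lem}\label{lem:V}
For $0\le k\le n$,
\begin{equation}\label{mink}
(n+1)\V_k=\int_\Sigma\ip{x}{\nu}H_k\,dA,\qquad (n+1)\V_{k+1}=\int_\Sigma\ip{\xi}{\nu}H_k\,dA.
\end{equation}
Moreover, $\V_{n+1}=|\mathbb B^{n+1}_\theta|$.
\end{lem}

\begin{proof}
For $k=0$ apply the divergence theorem on $\widehat\Sigma$ to the fields $x$ and $e$. Let $k\ge1$. By \eqref{frame}, the pairs $(\bar\nu,e)$ and $(\nu,\mu)$ have the same orientation. Since $\xi=\sin\theta\,\bar\nu$ on $\partial\Sigma$, \eqref{mixed} and Stokes' theorem give
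\[
n!\int_\Sigma\ip{e}{\nu}H_k\,dA=\int_{\partial\Sigma}\det\big(e,\xi,d\xi[k-1],dx[n-k]\big)=-(n-1)!\,\sin^k\theta\int_{\partial\Sigma}H_{k-1}^{\partial\Sigma}\,ds.
\]
With \eqref{def} this is the second identity. The first follows from it, because
\[
\int_\Sigma\ip{x}{\nu}H_k\,dA=V(x,\xi[k],x[n-k])=V(\xi,\xi[k-1],x[n+1-k])=\int_\Sigma\ip{\xi}{\nu}H_{k-1}\,dA.
\]

By \eqref{pos}, $\nu$ omits the value $e$. On $\mathbb S^n\setminus\{e\}$ write $(1+\cos\theta\ip{z}{e})\,d\sigma(z)=d\beta$, where $d\sigma$ is the volume form. Then $(n+1)\V_{n+1}=\int_\Sigma\nu^*d\beta=\int_{\partial\Sigma}\nu^*\beta$. On $\partial\Sigma$ we have $\nu=\sin\theta\,\bar\nu-\cos\theta\,e$, and the Gauss map $\bar\nu$ of the convex hypersurface $\partial\Sigma\subset\R^n$ has degree one. So $\V_{n+1}$ does not depend on $\Sigma$. For $C_{1,\theta}$ we have $\xi=x$ and $H_n=1$, whence $\V_{n+1}=\V_0=|\mathbb B^{n+1}_\theta|$.
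\end{proof}

Since $\V_{n+1}>0$, the open set
\[
U=\{p\in\Sigma:\W(p)>0\}
\]
is nonempty. By \eqref{pos} and \eqref{mink}, all the $\V_k$ are then positive.

\section{The key estimate}\label{sec:4}

Throughout this section $N$ is either $x$ or $\xi$, and $w=\ip{N}{\nu}>0$. Since $dN$ takes values in $T\Sigma$, we have $dw=\ip{N}{d\nu}$, that is, $\nabla w=\W N^\top$. We fix $2\le k\le n$ and $\e>0$, and put
\[
X=\xi+\e x,\qquad B=dX=\W+\e I>0.
\]
Define the Newton tensor $T$ by $\tr(TA)=\D(A,B[k-1],I[n-k])$ for all endomorphisms $A$. In a principal frame $T$ is diagonal with positive entries. It is divergence free by the Codazzi equation, because $T^i_j$ is a constant multiple of $\delta^{i\,i_2\dots i_k}_{j\,j_2\dots j_k}B^{j_2}_{i_2}\cdots B^{j_k}_{i_k}$, while $\nabla_iB^{j}_{m}$ is symmetric in $i$ and $m$.

As $N$ is transversal to $\Sigma$, the differential of any map $Y:\Sigma\to\R^{n+1}$ splits uniquely as
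\[
dY=S_Y+\alpha_YN,
\]
where $S_Y$ is an endomorphism of $T\Sigma$ and $\alpha_Y$ is a $1$-form. For example, $S_x=I$ and $S_X=B$.

\begin{lem}\label{lem:split}
\textup{(i)} For every tangent field $Z$ we have $w\tr(TS_Z)=\dv(wTZ)$.

\textup{(ii)} There is a smooth function $\rho\ge0$ on $\Sigma$ with the following property. If $G=I+\rho\W$ and $Z=G^{-1}\nabla v$ for a smooth function $v$, then $S_Z$ is self-adjoint for the metric $\ip{G\,\cdot}{\cdot}$.
\end{lem}

\begin{proof}
(i) From $dZ(\eta)=\nabla_\eta Z-\ip{\W Z}{\eta}\nu$ and $w\nu=N-N^\top$ we get
\[
S_Z\eta=\nabla_\eta Z+w^{-1}\ip{\W Z}{\eta}N^\top.
\]
Since $T$ is divergence free and commutes with $\W$,
\[
w\tr(TS_Z)=w\dv(TZ)+\ip{TZ}{\W N^\top}=\dv(wTZ).
\]

(ii) Let $\phi=R-\frac12|x|^2$ if $N=x$, and $\phi=R-\cos\theta\ip{x}{e}$ if $N=\xi$, with a constant $R$ so large that $\phi\ge0$. In both cases $d\phi=-\ip{N}{dx}$. Put $\rho=\phi/w$ and $y=x+\rho\nu$. The tangential part of $dy$ is $G$, and
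\[
\ip{N}{dy}=\ip{N}{dx}+w\,d\rho+\rho\,dw=\ip{N}{dx}+d\phi=0.
\]
Hence $\ip{dZ(\eta)}{dy(\zeta)}=\ip{S_Z\eta}{G\zeta}$ for tangent vectors $\eta,\zeta$. The left side is symmetric in $\eta$ and $\zeta$, because the $1$-form $\ip{Z}{dy}=dv$ is closed.
\end{proof}

We need one standard fact from linear elliptic theory (see \cite[Chapter 5]{Tay}). If $P$ is a smooth field of symmetric positive definite endomorphisms of $T\Sigma$, and $f$ is smooth with $\int_\Sigma f\,dA=0$, then the Neumann problem
\begin{equation}\label{neumann}
\dv(P\nabla v)=f\quad\text{in }\Sigma,\qquad \ip{P\nabla v}{\mu}=0\quad\text{on }\partial\Sigma
\end{equation}
has a solution which is smooth up to the boundary.

\begin{prop}\label{prop:key}
Let $a_j=\int_\Sigma wH_j(B)\,dA$, $c=a_{k-1}/a_k$ and $\delta=\min\{1,\kappa_1,\dots,\kappa_n\}\geq 0$. There is a smooth tangent field $Z$ such that
\begin{gather}
\dv(wTZ)=w\big(H_{k-1}(B)-cH_k(B)\big),\label{eqZ}\\
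\frac1n\int_\Sigma\delta^n|Z|^2\,dA\le\frac{a_{k-1}^2}{a_k}-a_{k-2}.\label{key}
\end{gather}
\end{prop}

\begin{proof}
The right side of \eqref{eqZ} has integral zero. Solve \eqref{neumann} with this right side and $P=wTG^{-1}$, and let $Z=G^{-1}\nabla v$. Then \eqref{eqZ} holds. Since $\mu$ is an eigenvector of $T$, the boundary condition gives $\ip{Z}{\mu}=0$, so $Z$ is admissible. Consider the symmetric bilinear form
\[
Q(Y,Y')=V\big(N,Y,Y',X[k-2],x[n-k]\big).
\]
We evaluate $Q(Y,Y)$ for $Y=x-cX-Z$ in two ways.

First keep $N$ in the first slot of $V$. By Lemma \ref{lem:split}(i) and \eqref{eqZ}, the endomorphism $S_Y=I-cB-S_Z$ satisfies
\[
\D(S_Y,B[k-1],I[n-k])=\tr(TS_Y)=H_{k-1}(B)-cH_k(B)-w^{-1}\dv(wTZ)=0.
\]
For the metric $\ip{G\,\cdot}{\cdot}$, the map $B$ is self-adjoint and positive because it commutes with $G$, and $S_Y$ is self-adjoint by Lemma \ref{lem:split}(ii). Thus Lemma \ref{lem:alg} and \eqref{mixed} give
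\begin{equation}\label{neg}
Q(Y,Y)=\int_\Sigma w\,\D(S_Y,S_Y,B[k-2],I[n-k])\,dA\le0.
\end{equation}

Next expand $Q(Y,Y)$, using Lemma \ref{lem:sym} to move $Z$ into the first slot wherever it occurs. Then $Q(Z,x)=Q(Z,X)=0$, since all $n+1$ columns of the determinant are tangent to $\Sigma$. Also $Q(x,x)=a_{k-2}$, $Q(x,X)=a_{k-1}$ and $Q(X,X)=a_k$ by \eqref{mixed}. Hence
\begin{equation}\label{split}
Q(Y,Y)=a_{k-2}-\frac{a_{k-1}^2}{a_k}+Q(Z,Z).
\end{equation}
We compute $Q(Z,Z)=V(Z,Z,N,X[k-2],x[n-k])$ from \eqref{expand} in a principal frame, with $Z=\sum Z_iE_i$. Every column but the second is tangent, so only the normal part $-\kappa_iZ_i\nu$ of $dZ(E_i)$ contributes. The term indexed by $\tau$ is therefore
\[
\sgn(\tau)\det\big(Z,-\kappa_{\tau(1)}Z_{\tau(1)}\nu,\lambda_2E_{\tau(2)},\dots,\lambda_nE_{\tau(n)}\big)=\kappa_{\tau(1)}\lambda_2\cdots\lambda_n\,Z_{\tau(1)}^2\ge\delta^nZ_{\tau(1)}^2,
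\]
where each $\lambda_j$ is one of $1$, $\kappa_{\tau(j)}$, $\kappa_{\tau(j)}+\e$. Summing over $\tau$ gives $Q(Z,Z)\ge\frac1n\int_\Sigma\delta^n|Z|^2\,dA$. Together with \eqref{neg} and \eqref{split}, this proves \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{thm:lc} and Theorem \ref{thm:af}}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:lc}}
Let $\e\to0$ in Proposition \ref{prop:key}. By \eqref{mink}, $a_j\to(n+1)\V_j$ if $N=x$, and $a_j\to(n+1)\V_{j+1}$ if $N=\xi$. The left side of \eqref{key} is nonnegative. So the choice $N=x$ gives $\V_{k-1}^2\ge\V_{k-2}\V_k$ for $2\le k\le n$, and the choice $N=\xi$, $k=n$ gives $\V_n^2\ge\V_{n-1}\V_{n+1}$. This proves \eqref{LC}.

Suppose that $\V_n^2=\V_{n-1}\V_{n+1}$, and take $N=\xi$, $k=n$. As $\e\to0$, the right side of \eqref{key} tends to zero, so $Z\to0$ in $L^2_{\rm loc}(U)$. At the same time $T$ stays bounded and $c\to r:=\V_n/\V_{n+1}$. Testing \eqref{eqZ} against smooth functions compactly supported in $U\setminus\partial\Sigma$, we obtain in the limit
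\[
H_{n-1}=rH_n,\quad\text{that is,}\quad\sum_i\kappa_i^{-1}=nr\qquad\text{on }U.
\]
In particular $\kappa_i\ge1/(nr)$ on $U$, so $U$ is closed. Being open and nonempty, it is all of $\Sigma$ (compare \cite{GL}). Since the numbers $\kappa_i^{-1}$ have mean $r$,
\[
r^2H_n-H_{n-2}=\frac{H_n}{n(n-1)}\sum_i(\kappa_i^{-1}-r)^2.
\]
By \eqref{mink}, the integral of the left side against $\ip{\xi}{\nu}\,dA$ is $(n+1)(r^2\V_{n+1}-\V_{n-1})=0$. Hence $\W=r^{-1}I$, and $\Sigma$ is a spherical cap by \S\ref{sec:caps}. \qed

\subsection{Proof of Theorem \ref{thm:af}}
Put $r_j=\V_j/\V_{j+1}$. By \eqref{LC}, $r_0\le r_1\le\dots\le r_n$. Since $\V_{n+1}=|\mathbb B^{n+1}_\theta|$, the number
\[
\big(\V_k/|\mathbb B^{n+1}_\theta|\big)^{\frac1{n+1-k}}
\]
is the geometric mean of $r_k,\dots,r_n$. It is thus nondecreasing in $k$, which is \eqref{AF}. Equality for some $\ell<k\le n$ forces $r_\ell=\dots=r_n$. Then $r_{n-1}=r_n$, and $\Sigma$ is a spherical cap by Theorem \ref{thm:lc}. Conversely, on $C_{r,\theta}$ we have $x=r\xi$, so every $r_j$ equals $r$ by \eqref{mink}, and equality holds. \qed

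\end{document}
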